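\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Heavy particles in rough flows]{Uniform ergodicity and exact tails in a model for heavy particles in rough turbulent flows}
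\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the reflected stochastic differential equation for the relative motion of two inertial particles in a white-in-time Gaussian flow with H\"older exponent $h$. For every $h\in(0,1)$ and every dimension $d\geq2$, we prove that the system does not explode and converges to a unique equilibrium exponentially fast, uniformly in the initial state. The stationary density of the rescaled relative velocity is shown to be asymptotic to a positive multiple of $r^{-d-d/h}$, with a power-saving error, and the correlation dimension of the particles is shown to be $d$. For $d=2$ this proves the power law predicted by Bec, Cencini and Hillerbrand, and it answers their question about $d=3$. Earlier, Herzog and Nguyen obtained geometric ergodicity and finiteness of the moments of order less than $2/h$, for $d=2$ and $h$ sufficiently small.
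\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns two heavy particles carried by a random velocity field that is only H\"older continuous in space. We determine, for each H\"older exponent $h\in(0,1)$, how likely the particles are in the steady state to be very close, and how likely their relative velocity is to be much larger than that of the surrounding fluid.

A heavy particle responds to the fluid with a delay. Two such particles can therefore approach each other at a speed unrelated to the fluid velocity difference between their positions. These close encounters govern collision rates and are tied to the formation of clusters; see \cite{BCHT} for a review. They show up statistically as power-law tails in the relative velocity, measured in units of the fluid velocity difference. For smooth flows the tails are well understood \cite{GHW,HM}. For rough flows, which model the inertial range of turbulence, the planar exponent was predicted by Bec, Cencini and Hillerbrand \cite{BCH}, and the first rigorous results are due to Herzog and Nguyen \cite{HN}.

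\subsection{The equations}
Let $q\in\RR^d$ be the separation of the particles and $p\in\RR^d$ their relative velocity. In a Kraichnan flow \cite{Kr} with exponent $h$, Stokes' law gives
\begin{equation}\label{eq:newton}
\dd q_t=p_t\,\dd t,\qquad \dd p_t=-\gamma p_t\,\dd t+\sigma(q_t)\,\dd B_t.
\end{equation}
Here $B$ is a standard Brownian motion in $\RR^d$ and, with $\hat q=q/|q|$,
\begin{equation}\label{eq:sigma}
\sigma(q)=|q|^h\Big(\sqrt{2\kappa_1}\,\hat q\hat q^T+\sqrt{2\kappa_2}\,(I-\hat q\hat q^T)\Big),\qquad\sigma(0)=0 .
\end{equation}
The flow is incompressible when $\kappa_2/\kappa_1=1+2h/(d-1)$.

Following \cite{BCH}, one passes to the variables $(x,y,z)$, where $x\in\RR$ and $y\in\RR^{d-1}$ are the components of $|q|^{-h}p$ parallel and orthogonal to $q$, and $z=|q|^{1-h}$. To obtain a steady state one confines the separation to $|q|\leq1$. We do this exactly as in \cite{HN}, by Skorokhod reflection of $z$ at $1$. The resulting system is \eqref{eq:xyz} below.

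\subsection{History and results}
For smooth flows ($h=1$), Gaw\k{e}dzki, Herzog and Wehr \cite{GHW} proved nonexplosion and unique ergodicity. In the plane, the invariant density of $(x,y)$ then decays like $r^{-4}$, where $r=|(x,y)|$; see \cite{GHW,HM}. Athreya, Kolba and Mattingly \cite{AKM} showed that convergence to equilibrium is uniform in the initial state. Birrell, Herzog and Wehr \cite{BHW} treated general $h$ with $z$ frozen.

For rough planar flows, the heuristics and simulations of \cite{BCH} predict that the stationary density of $x$ has left and right tails of order $|x|^{-1-2/h}$. They also indicate that the correlation dimension equals the dimension of space, so that clusters are not fractal. The heuristic argument is specific to $d=2$, and \cite{BCH,BCHT} leave open whether the tails are algebraic at all when $d\geq3$.

The closest earlier work, and to our knowledge the only rigorous one on the full rough system, is \cite{HN}. It assumes that $d=2$ and that $|\kappa_1/\kappa_2-1|$ is sufficiently small, which for incompressible flows means that $h$ is sufficiently small. Under these assumptions it establishes nonexplosion, geometric ergodicity in a norm with an unbounded weight, and finiteness of the stationary moments of $r$ of order less than $2/h$. The case of general $h$ is posed there as an open problem, and the optimality of $2/h$ as a conjecture.

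We settle these questions. For all $d\geq2$, $h\in(0,1)$ and $\kappa_1,\kappa_2>0$, the system is nonexplosive and uniformly ergodic, and the stationary density of $(x,y)$ satisfies
\begin{equation}\label{eq:intro}
\rho(x,y)=\rho_*\,r^{-d-d/h}\big(1+O(r^{-\epsilon})\big)\quad\text{as }r\to\infty
\end{equation}
for some $\rho_*,\epsilon>0$. Hence both tails of the density of $x$ are asymptotic to the same multiple of $|x|^{-1-d/h}$. We also prove that the correlation dimension is $d$. See Theorem~\ref{thm:main}.

\subsection{Remarks on the method}
In \cite{HN} a Lyapunov function is built region by region, and the restriction on the parameters comes from the region $r\sim z^{1/3}\ll1$. We return instead to the variables $(q,p)$. There, in the absence of friction, the dynamics preserves volume, is self-similar, and is symmetric under time reversal. These properties hold for all $\kappa_1,\kappa_2$.

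Several ingredients have antecedents. That a volume-preserving flow avoids sets of codimension two is a classical idea; see Aizenman \cite{Ai}. The cross term $q\cdot p$ in our Lyapunov function is standard for Langevin equations \cite{MSH}, and a superlinear drift inequality is used in \cite{AKM} to get uniform convergence. The minorization follows the scheme of \cite{MSH,HN}. The comparison of two solutions in Section~\ref{sec:invariant} is related to the uniqueness theorem of Gomez, Lee, Mueller, Neuman and Salins \cite{GLMNS} for the one-dimensional frictionless version of \eqref{eq:newton}. Finally, it is a familiar picture in physics that close particles move ballistically, so that their joint density depends on the relative velocity alone \cite{BCHT,GM}. Sections~\ref{sec:free}--\ref{sec:invariant} justify this picture for the present model.

\subsection{Organization of paper}
Section~\ref{sec:main} states the results. Section~\ref{sec:heur} introduces the Cartesian form of the reflected system and explains the exponent in \eqref{eq:intro}. Minorization is proved in Section~\ref{sec:minor}. Section~\ref{sec:free} studies \eqref{eq:newton} without a boundary. In Section~\ref{sec:bounds} we deduce nonexplosion and uniform bounds on moments and densities. Section~\ref{sec:invariant} describes the invariant density as $q\to0$, and Section~\ref{sec:proof} completes the proof of the main theorem. Two auxiliary lemmas are proved in the appendix.

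\section{Notation, Mathematical Setting and Main Results}\label{sec:main}

Fix parameters
\begin{equation}\label{eq:param}
d\geq2,\qquad h\in(0,1),\qquad\gamma\geq0,\qquad\kappa_1>0,\qquad\kappa_2>0 .
\end{equation}
Let $W=(W^1,W^2)$ be a standard Brownian motion in $\RR\times\RR^{d-1}$ with respect to a filtration $(\FF_t)$ satisfying the usual conditions. On $\OO=\RR\times\RR^{d-1}\times(0,1]$ we study
\begin{equation}\label{eq:xyz}
\begin{aligned}
\dd x_t&=-\gamma x_t\,\dd t-\frac{hx_t^2-|y_t|^2}{z_t}\,\dd t+\sqrt{2\kappa_1}\,\dd W^1_t,\\
\dd y_t&=-\gamma y_t\,\dd t-(1+h)\frac{x_ty_t}{z_t}\,\dd t+\sqrt{2\kappa_2}\,\dd W^2_t,\\
\dd z_t&=(1-h)x_t\,\dd t-\dd k_t .
\end{aligned}
\end{equation}
The process $k$ is adapted, continuous and nondecreasing, $k_0=0$, and $\dd k$ is carried by $\{t:z_t=1\}$. For $d=2$ and $\gamma>0$ this is the system of \cite{HN}. Lemma~\ref{lem:lift} relates it to \eqref{eq:newton} in every dimension.

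We write $w=(x,y)$, $r=|w|$, $\xbf=(w,z)$, and $\ell=z^{1/(1-h)}$ for the distance between the particles. The first two equations of \eqref{eq:xyz} are abbreviated as
\[
\dd w_t=b(\xbf_t)\,\dd t+\sqrt{2K}\,\dd W_t,\qquad K=\operatorname{diag}(\kappa_1,\kappa_2,\dots,\kappa_2).
\]
We put $\la p\ra=(1+|p|^2)^{1/2}$, and $\omega$ is the area of the unit sphere in $\RR^d$. Positive constants $c,C$ may depend on the parameters \eqref{eq:param} and vary between occurrences. They never depend on the initial condition. A bound involving $C_n$ is asserted for every $n\geq1$.

Let $\OO_R=\{\xbf\in\OO:r\leq R,\ z\geq1/R\}$, let $\tau_R$ be the exit time from $\OO_R$, and let $\tau=\lim_{R\to\infty}\tau_R$. Equations with Lipschitz coefficients and normal reflection in a half-space have unique strong solutions \cite[Theorem 4.1]{Ta}. By localization, \eqref{eq:xyz} has a unique solution on $[0,\tau)$.

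\begin{proposition}\label{prop:ne}
For all parameters as in \eqref{eq:param} and all $\xbf\in\OO$, we have $\P_\xbf\{\tau<\infty\}=0$.
\end{proposition}

The solution is thus a Markov process on $\OO$, and we denote its transition semigroup by $\PP_t$. Our main result is the following.

\begin{theorem}\label{thm:main}
For all parameters as in \eqref{eq:param}, the following hold.
\begin{itemize}
\item[(a)] There is exactly one invariant probability measure $\pi$ for $\PP_t$.
\item[(b)] Let
\begin{equation}\label{eq:Psi}
\Psi=1+r^\lambda+z^{-\lambda'},\qquad 0\leq\lambda<\frac dh,\quad 0\leq\lambda'<\frac d{1-h}.
\end{equation}
There are $C,c>0$ such that, for all $t\geq1$ and all measurable $g$ with $|g|\leq\Psi$,
\[
\sup_{\xbf\in\OO}|\PP_tg(\xbf)-\pi(g)|\leq Ce^{-ct}.
\]
\item[(c)] The $(x,y)$-marginal of $\pi$ has a continuous, strictly positive density $\rho$. There are $\rho_*,\epsilon>0$ such that, uniformly in the direction of $(x,y)$,
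\begin{equation}\label{eq:tail}
\rho(x,y)=\rho_*\,r^{-d-d/h}\big(1+O(r^{-\epsilon})\big)\quad\text{as }r\to\infty.
\end{equation}
For some $\tilde\rho_*>0$, the density $\tilde\rho$ of the $x$-marginal satisfies
\begin{equation}\label{eq:xtail}
\tilde\rho(x)=\tilde\rho_*\,|x|^{-1-d/h}\big(1+O(|x|^{-\epsilon})\big)\quad\text{as }x\to\pm\infty .
\end{equation}
\item[(d)] There are $c_*,\epsilon>0$ such that the law of $\ell$ under $\pi$ has, near $0$, a density of the form $c_*\ell^{d-1}(1+O(\ell^\epsilon))$.
\end{itemize}
\end{theorem}

\begin{remark}
By (c) and (d), both ranges in \eqref{eq:Psi} are sharp: $r^{d/h}$ and $z^{-d/(1-h)}$ are not $\pi$-integrable. For $d=2$ the first fact is the optimality conjectured in \cite{HN}, and \eqref{eq:xtail} is the law predicted in \cite{BCH}. Part (d) says that the correlation dimension is $d$. The constant $\rho_*$ is identified in \eqref{eq:rhostar}.
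\end{remark}

\begin{remark}
When $\lambda=\lambda'=0$, part (b) extends trivially to $t\in[0,1]$. It then gives the geometric ergodicity estimate of \cite{HN} with a constant weight, that is, convergence in total variation uniformly over all initial states.
\end{remark}

Parts (a) and (b) follow from Doeblin's theorem and the next two propositions.

\begin{proposition}\label{prop:Psi}
If $\Psi$ is as in \eqref{eq:Psi}, then $\sup_{t\geq1}\sup_{\xbf\in\OO}\PP_t\Psi(\xbf)<\infty$.
\end{proposition}

\begin{proposition}[Minorization]\label{prop:minor}
There are a time $t_*>0$ and a probability measure $\nu$ on $\{z<1\}$ with the following property. For each $R\geq2$ there is $c_R>0$ such that $\PP_{t_*}(\xbf,\cdot)\geq c_R\,\nu$ for all $\xbf\in\OO_R$.
\end{proposition}

Proposition~\ref{prop:minor} is proved in Section~\ref{sec:minor}. Propositions~\ref{prop:ne} and~\ref{prop:Psi} are proved in Section~\ref{sec:bounds}, independently of Section~\ref{sec:minor}.

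We use the following classical facts. Consider a diffusion with generator $\mathcal L$ and smooth coefficients on an open set $G$. Suppose that the noise vector fields and their brackets with the Stratonovich drift span the tangent space at each point. Then $\partial_t-\mathcal L^*$ is hypoelliptic \cite{Ho}, and the diffusion killed on leaving $G$ has a transition density that is jointly continuous in the initial and final points \cite{IK}. We refer to this as \emph{H\"ormander's theorem}. It applies to \eqref{eq:xyz} on $\{0<z<1\}$, since the bracket of $\partial_x$ with the drift has $z$-component $1-h$. It applies to \eqref{eq:newton} on $\{q\neq0\}$, since $\sigma$ is invertible there.

\section{Cartesian Coordinates and Heuristics}\label{sec:heur}

\subsection{Change of coordinates}
Write $\xi=(q,p)$ and $\check\xi=(q,-p)$, and set
\[
\EE=\{\xi\in\RR^{2d}:q\neq0\},\qquad\DD=\{\xi\in\RR^{2d}:0<|q|<1\}.
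\]
For $\beta\in\RR$, the \emph{free process with friction $\beta$} is the solution in $\EE$, up to its lifetime $\zeta$, of
\begin{equation}\label{eq:free}
\dd q_t=p_t\,\dd t,\qquad\dd p_t=-\beta p_t\,\dd t+\sigma(q_t)\,\dd B_t.
\end{equation}
We write $\P^\beta_\xi$ and $\E^\beta_\xi$ for its law and expectation. Its generator is
\[
\GG_\beta=p\cdot\nabla_q-\beta p\cdot\nabla_p+A(q):\nabla_p^2,\qquad A=\tfrac12\sigma^2 .
\]

To recover $(q,p)$ from a solution of \eqref{eq:xyz}, we add a moving frame. Observe that
\[
b(\xbf)=-\gamma w-\frac{hx}{z}w-J(\xbf)w,\qquad\text{where}\quad J(\xbf)=\frac1z\begin{pmatrix}0&-y^T\\y&0\end{pmatrix}.
\]
Let $O_0$ be an $\FF_0$-measurable, Haar distributed orthogonal matrix, independent of $(\xbf_0,W)$. Let $\dot O_t=O_tJ(\xbf_t)$. Since $J$ is skew-symmetric, $O_t$ is orthogonal. The \emph{lift} of $\xbf_t$ is $\xi_t=(q_t,p_t)$, where
\begin{equation}\label{eq:lift}
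q_t=\ell_t\,O_te_1,\qquad p_t=\ell_t^h\,O_tw_t .
\end{equation}
In particular,
\begin{equation}\label{eq:invariants}
\ell=|q|,\qquad r=|q|^{-h}|p|,\qquad x=|q|^{-h}p\cdot\hat q .
\end{equation}

\begin{lemma}\label{lem:lift}
Let $\bar k=k/(1-h)$. There is a standard Brownian motion $B$ such that, for $t<\tau$,
\begin{equation}\label{eq:qp}
\dd q_t=p_t\,\dd t-q_t\,\dd\bar k_t,\qquad
\dd p_t=-\gamma p_t\,\dd t+\sigma(q_t)\,\dd B_t-hp_t\,\dd\bar k_t .
\end{equation}
Moreover, $0\leq\dd\bar k_t\leq|p_t|\one\{|q_t|=1\}\,\dd t$.
\end{lemma}

\begin{proof}
Let $\dd B=O\,\dd W$, with $O_t=I$ for $t\geq\tau$. Since $\ell=1$ on the support of $\dd k$,
\[
\dd\ell=\ell^hx\,\dd t-\ell\,\dd\bar k,\qquad\dd(\ell^h)=\frac{hx}z\ell^h\,\dd t-h\ell^h\,\dd\bar k .
\]
Also $\dd(Oe_1)=z^{-1}O(0,y)^T\dd t$ and
\[
\dd(Ow)=-\Big(\gamma+\frac{hx}z\Big)Ow\,\dd t+O\sqrt{2K}\,\dd W .
\]
The product rule gives \eqref{eq:qp}, because $\ell/z=\ell^h$ and $\ell^hO\sqrt{2K}O^T=\sigma(q)$. Finally, $z$ is continuous and of finite variation, so $\one\{z=1\}\,\dd z=0$. Hence $\dd\bar k=x\one\{z=1\}\,\dd t$, and $x\leq|p|$ when $z=1$.
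\end{proof}

Two properties of the lift will be used repeatedly.
\begin{itemize}
\item[(L1)] Given $\FF_t$, the process $(\xi_{t+s})_{s\geq0}$ evolves as the free process with friction $\gamma$ until $|q|$ reaches $1$. This follows from \eqref{eq:qp} and pathwise uniqueness in $\EE$.
\item[(L2)] Once $\tau=\infty$ is known, $O_t$ is Haar distributed and independent of $\xbf_t$, since $O_0^{-1}O_t$ is a function of the path of $\xbf$. So the law of $\xi_t$ is determined by that of $\xbf_t$, and it is invariant under $(q,p)\mapsto(Uq,Up)$ for every orthogonal $U$.
\end{itemize}

\subsection{Heuristics}
This subsection is informal and is not used in the proofs. By \eqref{eq:invariants}, $r>R$ means $|q|<(|p|/R)^{1/h}$. Suppose that the stationary density $f(q,p)$ of the lift is bounded, decays quickly in $p$, and has a positive limit $f_0(|p|)$ as $q\to0$. Then
\[
\pi\{r>R\}\approx\frac\omega d\,R^{-d/h}\int_{\RR^d}|p|^{d/h}f_0(|p|)\,\dd p .
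\]
So the exponent $d/h$ comes from the volume of a small ball.

To see why $f$ should be bounded, follow the motion backwards from a point with $|q|\ll1$. Phase volume contracts at the constant rate $d\gamma$, so the density at that point is an average of its values at separations of order one, multiplied by $e^{d\gamma T}$, where $T$ is the time needed to get there. The danger is that $T$ could be large near $\xi=0$, where drift and noise both vanish. Self-similarity reduces this question to a single scale, and at a single scale conservation of volume rules out trapping.

\section{Minorization}\label{sec:minor}

For $d=2$, a minorization on $\OO_R$ is obtained in \cite{HN} from a support theorem. We give a direct proof for all $d$, based on two lemmas. Let $\xbf_*=(0,0,1/2)$.

\begin{lemma}\label{lem:small}
There are an open ball $U$ centered at $\xbf_*$, constants $t_1,c>0$, and a probability measure $\nu$ on $\{z<1\}$ such that $\PP_{t_1}(\xbf,\cdot)\geq c\nu$ for all $\xbf\in U$.
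\end{lemma}

\begin{lemma}\label{lem:reach}
For every $R\geq2$, we have $\inf_{\xbf\in\OO_R}\PP_1(\xbf,U)>0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:minor}]
Take $t_*=1+t_1$. By the Markov property, $\PP_{t_*}(\xbf,\cdot)\geq c\,\PP_1(\xbf,U)\,\nu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
The kernel $\PP_t$ dominates that of the process killed on leaving $\{0<z<1\}$. By H\"ormander's theorem the latter has a jointly continuous density. For small $t_1$, the killed process started at $\xbf_*$ survives to time $t_1$ with positive probability. So the density at time $t_1$ is positive at some pair $(\xbf_*,\xbf')$, and hence bounded below on a product of balls $U\times U'$. Let $\nu$ be the uniform law on $U'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reach}]
Choose $\eta\in(0,1)$ so that $(1+R)\eta\leq1/(2R)$ and $(2+R)\eta$ is less than the radius of $U$. For $\xbf=(w,z)\in\OO_R$ and $t\in[0,1]$, set
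\[
\tilde z_t=z+(\tfrac12-z)(3t^2-2t^3),\qquad\tilde w_t=\frac{\tilde z_t'}{1-h}\,e_1+(1-t/\eta)_+\,w .
\]
This path joins $\xbf$ to $\xbf_*$, and $1/R\leq\tilde z_t\leq1$. Let $Y_t=w_t-\tilde w_t$, and let $S$ be the first time $t\leq1$ at which $|Y_t|=\eta$, with $S=\infty$ if there is none.

The reflection acts only when $z_t=1\geq\tilde z_t$, so it cannot increase $|z_t-\tilde z_t|$. For $t\leq S\wedge1$ we therefore have
\[
|z_t-\tilde z_t|\leq\int_0^t|(1-h)x_s-\tilde z_s'|\,\dd s\leq(1+R)\eta .
\]
It follows that $\xbf_1\in U$ on $\{S>1\}$. It also follows that $z_t\geq1/(2R)$ up to time $S\wedge1$. Until that time, the drift $\tilde b_t$ of $Y_t$ is thus bounded by a constant depending only on $R$.

Let $u_t=\eta^2-|Y_t|^2$ and $\kappa=\min(\kappa_1,\kappa_2)$. Up to time $S\wedge1$, the drift of $u_t^2$ is
\[
8\,Y\cdot KY-4u(\tr K+Y\cdot\tilde b)\geq8\kappa\eta^2-C_Ru\geq-C_R'u^2 .
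\]
So $e^{C_R't}u_t^2$, stopped at $S\wedge1$, is a bounded submartingale. It starts at $\eta^4$ and vanishes at $S$, whence $\P_\xbf\{S>1\}\geq e^{-C_R'}$.
\end{proof}

\section{The Free Process}\label{sec:free}

In this section we show that the free process never reaches $\{q=0\}$, and that it leaves small neighborhoods of this set quickly, uniformly in the starting point. Negative friction is included because it appears under time reversal.

\subsection{Time reversal and absence of collisions}
The following form of Liouville's theorem is proved in Appendix~\ref{sec:aux}.

\begin{lemma}\label{lem:reverse}
Let $\beta\in\RR$ and $t>0$, and let $F\geq0$ be a Borel function on $C([0,t];\EE)$. Then
\[
\int_\EE\E^\beta_\xi\big[F\big((\xi_s)_{s\leq t}\big);\,t<\zeta\big]\,\dd\xi
=e^{d\beta t}\int_\EE\E^{-\beta}_\xi\big[F\big((\check\xi_{t-s})_{s\leq t}\big);\,t<\zeta\big]\,\dd\xi .
\]
In particular, for Borel $\phi\geq0$,
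\begin{equation}\label{eq:liouville}
\int_\EE\E^\beta_\xi[\phi(\xi_t);\,t<\zeta]\,\dd\xi\leq e^{d\beta t}\int_\EE\phi\,\dd\xi .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:nocoll}
For all $\beta\in\RR$ and $\xi\in\EE$, we have $\P^\beta_\xi\{\zeta<\infty\}=0$.
\end{lemma}

\begin{proof}
The coefficients of \eqref{eq:free} grow at most linearly. So almost surely on $\{\zeta<\infty\}$, the path is bounded on $[0,\zeta)$ and $q$ is Lipschitz there. The limit of $q_t$ as $t\uparrow\zeta$ must be $0$, since the path leaves every compact subset of $\EE$. Hence $|q_t|=O(\zeta-t)$, and $\int_0^\zeta|q_t|^{-1}\dd t=\infty$ on this event.

Since $d\geq2$, the function $\phi_M=|q|^{-1}\one\{|\xi|\leq M\}$ is integrable. By \eqref{eq:liouville}, for almost every $\xi$ we have $\int_0^{M\wedge\zeta}\phi_M(\xi_t)\,\dd t<\infty$ almost surely for all integers $M$. Therefore $u(\xi)=\P^\beta_\xi\{\zeta<\infty\}$ vanishes almost everywhere.

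For an arbitrary $\xi\in\EE$ and $t>0$, the law of $\xi_t$ on $\{t<\zeta\}$ is absolutely continuous by H\"ormander's theorem. Thus $\P^\beta_\xi\{t<\zeta<\infty\}=\E^\beta_\xi[u(\xi_t);t<\zeta]=0$. Let $t\downarrow0$.
\end{proof}

\subsection{Escape from small separations}
Set
\begin{equation}\label{eq:am}
a=\frac3{2(1-h)},\qquad m=\frac{2a}h,\qquad N(\xi)=\max\big(|q|^{1/a},|p|^{1/(a-1)}\big),
\end{equation}
and let $\theta_\lambda=\inf\{t\geq0:N(\xi_t)\geq\lambda\}$. Since $a-1=ha+\frac12$, the free process has the following scaling property. If $(q_t,p_t)$ has friction $\beta$ and $\lambda>0$, then
\begin{equation}\label{eq:scaling}
(\lambda^{-a}q_{\lambda t},\ \lambda^{1-a}p_{\lambda t})\quad\text{is a free process with friction }\lambda\beta .
\end{equation}
This change of variables divides $N$ by $\lambda$. The main estimate of this section is the following.

\begin{proposition}\label{prop:escape}
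For each $\beta\in\RR$ there is $C=C(\beta)$ such that, for all $\delta\in(0,1]$,
\[
\sup_{\xi\in\EE}\P^\beta_\xi\big\{|q_t|<\delta^m\text{ for all }t\leq\delta/2\big\}\leq C\delta .
\]
\end{proposition}

The proof uses three lemmas, each of which is deduced from the preceding one.

\begin{lemma}\label{lem:unbounded}
For every $\xi\in\EE$, the path $(\xi_t)_{t\geq0}$ is unbounded $\P^0_\xi$-almost surely.
\end{lemma}

\begin{lemma}\label{lem:onescale}
There are $T,\beta_0>0$ such that $\P^\beta_\xi\{\theta_4\leq T\}\geq\frac12$ whenever $\xi\in\EE$, $N(\xi)=1$ and $|\beta|\leq\beta_0$.
\end{lemma}

\begin{lemma}\label{lem:exit}
If $\lambda>0$ and $\lambda|\beta|\leq\beta_0$, then $\E^\beta_\xi\theta_\lambda\leq4T\lambda$ for all $\xi\in\EE$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:escape}]
We may assume that $\delta$ is small. By Lemma~\ref{lem:exit} and Markov's inequality, $\P^\beta_\xi\{\theta_{\delta^2}>\delta/4\}\leq16T\delta$. At time $\theta_{\delta^2}$, either $|q|\geq\delta^{2a}\geq\delta^m$ or $|p|\geq\delta^{2a-2}$. Let $t=\delta/4$ and $S=\inf\{s:|q_s|\geq\delta^m\}$. By the strong Markov property, it suffices to show that $\P^\beta_\xi\{S>t\}\leq C\delta$ when $|p_0|\geq\delta^{2a-2}$.

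Let $e(s)=\int_0^se^{-\beta u}\dd u$, so that $s/2\leq e(s)\leq2s$ for $s\leq t$. On $\{S>t\}$,
\[
q_t-q_0-e(t)p_0=\int_0^te(t-s)\one\{s<S\}\sigma(q_s)\,\dd B_s=:Z ,
\]
and hence $|Z|\geq\frac18\delta^{2a-1}-2\delta^m\geq\frac1{16}\delta^{2a-1}$. On the other hand, $\E^\beta_\xi|Z|^2\leq C\delta^{3+2hm}=C\delta^{3+4a}$. Chebyshev's inequality gives $\P^\beta_\xi\{S>t\}\leq C\delta^5$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unbounded}]
Under $\P^0_\xi$, $p$ is a continuous local martingale. Almost surely on the event that the path is bounded, $p_t$ therefore converges, and its total quadratic variation $2\tr K\int_0^\infty|q_t|^{2h}\dd t$ is finite. The limit of $p_t$ is $0$, because $q$ is bounded and $\dot q=p$. Also $q_t\to0$, because $q$ is Lipschitz and $|q|^{2h}$ is integrable. So it suffices to show that $u(\xi)=\P^0_\xi\{\xi_t\to0\}$ vanishes.

For any ball $V$ centered at $0\in\RR^{2d}$, Fatou's lemma and \eqref{eq:liouville} give
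\[
\int_\EE u\,\dd\xi\leq\liminf_{n\to\infty}\int_\EE\P^0_\xi\{\xi_n\in V\}\,\dd\xi\leq|V| .
\]
Thus $u=0$ almost everywhere. The law of $\xi_1$ is absolutely continuous, so $u(\xi)=\E^0_\xi u(\xi_1)=0$ for every $\xi\in\EE$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:onescale}]
Suppose not. Then there are $\beta_n\to0$ and $\xi^n\in\EE$ with $N(\xi^n)=1$ such that
\[
\P^{\beta_n}_{\xi^n}\Big\{\sup_{t\leq n}N(\xi_t)\leq4\Big\}\geq\tfrac12 .
\]
The coefficients of \eqref{eq:free} are continuous on all of $\RR^{2d}$ and grow at most linearly, uniformly in $n$. So these laws are tight on $C([0,\infty);\RR^{2d})$. A subsequence converges weakly to a solution $\mathbf Q$ of the martingale problem for $\GG_0$ on $\RR^{2d}$, started at a point $\xi^\infty$ with $N(\xi^\infty)=1$. For each $j$ the set of paths with $\sup_{t\leq j}N(\xi_t)\leq4$ is closed, so it has $\mathbf Q$-measure at least $\frac12$. Hence the path is bounded with $\mathbf Q$-probability at least $\frac12$.

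The point $\xi^\infty$ may have $q=0$, but in that case it has $p\neq0$. Since $\dot q=p$, in either case $\mathbf Q$-almost every path lies in $\EE$ at all sufficiently small positive times. Choose $s>0$ with $\mathbf Q\{\xi_s\in\EE\}>\frac12$. Given the path up to time $s$, its future solves the martingale problem started at $\xi_s$ \cite[Chapter 6]{SV}. If $\xi_s\in\EE$, the only solution is $\P^0_{\xi_s}$, by local uniqueness in $\EE$ and Lemma~\ref{lem:nocoll}. By Lemma~\ref{lem:unbounded}, the path is unbounded with $\mathbf Q$-probability greater than $\frac12$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exit}]
Assume that $N(\xi)<\lambda$. Define $s_0=0$, $N_j=N(\xi_{s_j})>0$ and
\[
s_{j+1}=(s_j+TN_j)\wedge\inf\{t\geq s_j:N(\xi_t)\geq4N_j\} .
\]
Let $j_*=\inf\{j:N_j\geq\lambda\}$. On $\{j<j_*\}$, the scaling \eqref{eq:scaling} and Lemma~\ref{lem:onescale} show that $N_{j+1}=4N_j$ with conditional probability at least $\frac12$. Since $N_{j+1}\geq0$ in any case,
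\[
\E^\beta_\xi[N_{j+1}-N_j\mid\FF_{s_j}]\geq N_j\quad\text{on }\{j<j_*\}.
\]
We have $N_{j\wedge j_*}\leq4\lambda$ for all $j$, so summation gives $\E^\beta_\xi\sum_{j<j_*}N_j\leq4\lambda$. As $s_{j+1}-s_j\leq TN_j$, the time $s_*=\lim_js_{j\wedge j_*}$ satisfies $\E^\beta_\xi s_*\leq4T\lambda$.

Almost surely on $\{j_*=\infty\}$ we have $s_*<\infty$ and $N_j\to0$, so $\xi_{s_*}=0$. By Lemma~\ref{lem:nocoll} this has probability zero. Hence $j_*<\infty$ and $\theta_\lambda\leq s_*$ almost surely.
\end{proof}

\section{Moment and Density Bounds}\label{sec:bounds}

We now return to the reflected system and its lift. The symbols $\P$ and $\E$ without superscript refer to this process, started from an arbitrary law on $\OO$.

\subsection{Nonexplosion and velocity moments}
A fast pair soon reaches $|q|=1$, where the term $-hp\,\dd\bar k$ in \eqref{eq:qp} slows it down. To use this, set
\[
H(\xi)=\frac{1+h}h\la p\ra-q\cdot p .
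\]
Since $(1+h)/h>2$, we have $\la p\ra\leq H\leq C\la p\ra$ for $|q|\leq1$. Apply It\^o's formula to $H_t=H(\xi_t)$ using \eqref{eq:qp}. For $t<\tau$ we obtain
\[
\dd H_t\leq\big(-|p_t|^2+C\la p_t\ra\big)\dd t+(1+h)\Big(q_t\cdot p_t-\frac{|p_t|^2}{\la p_t\ra}\Big)\dd\bar k_t+\dd M_t,
\]
where $M$ is the local martingale part of $H_t$ and $\dd[M]_t\leq C\,\dd t$. Now $q\cdot p-|p|^2/\la p\ra\leq1$, and $\dd\bar k\leq|p|\,\dd t$. Therefore
\begin{equation}\label{eq:H}
\dd H_t\leq(-cH_t^2+C)\,\dd t+\dd M_t .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:ne}]
Fix $t_0>0$. By \eqref{eq:H}, $H_t+C(t_0-t)$, stopped at $\tau_R\wedge t_0$, is a nonnegative supermartingale. By the maximal inequality, and letting $R\to\infty$, $p$ is almost surely bounded on $[0,\tau\wedge t_0)$.

So on $\{\tau<\infty\}$, $p$ is bounded on $[0,\tau)$, and $q$ is Lipschitz there by Lemma~\ref{lem:lift}. The limit of $q_t$ as $t\uparrow\tau$ must be $0$, since otherwise $\xbf_t$ would remain in some $\OO_R$ by \eqref{eq:invariants}. There is then a rational $s<\tau$ such that $|q|<1$ on $[s,\tau)$. By (L1), on this event the free process started at $\xi_s$ has finite lifetime. By Lemma~\ref{lem:nocoll}, this has probability zero for each $s$.
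\end{proof}

\begin{lemma}\label{lem:moments}
For all $t\geq1/4$, we have $\E\la p_t\ra^n\leq C_n$.
\end{lemma}

\begin{proof}
By \eqref{eq:H}, the drift of $H_t^n$ is at most $-c_nH_t^{n+1}+C_n$. For $t\leq1$, the drift of $t^{n+1}H_t^n$ is therefore at most
\[
(n+1)(tH_t)^n-c_n(tH_t)^{n+1}+C_n\leq C_n' .
\]
Localization and Fatou's lemma give $\E_\xbf H_{1/4}^n\leq4^nC_n'$ for all $\xbf$. Since $|p_t|$ is a function of $\xbf_t$, the Markov property at time $t-1/4$ finishes the proof.
\end{proof}

\subsection{Local density bounds}
By \eqref{eq:qp}, the law of $\xi_t$ solves
\begin{equation}\label{eq:FP}
\partial_tf+p\cdot\nabla_qf=A(q):\nabla_p^2f+\gamma p\cdot\nabla_pf+d\gamma f
\end{equation}
in the sense of distributions on $(0,\infty)\times\DD$. By H\"ormander's theorem and weak continuity in $t$, there is a smooth function $f(t,\xi)$ such that $f(t,\cdot)$ is the density of this law on $\DD$ for every $t>0$.

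We quantify this using two theorems of Golse, Imbert, Mouhot and Vasseur \cite[Theorems 3 and 4]{GIMV}. Let $F\geq0$ be a smooth solution of
\begin{equation}\label{eq:kinetic}
\partial_tF+p\cdot\nabla_qF=\dv_p(\tilde A\nabla_pF)+\tilde b\cdot\nabla_pF\quad\text{in }\mathcal C=\{|t|,|q|,|p|\leq1\},
\end{equation}
where $M^{-1}I\leq\tilde A\leq MI$ and $|\tilde b|\leq M$ for a constant $M$. Write $\mathcal C_\varrho=\{-\varrho^2<t\leq0,\ |q|<\varrho^3,\ |p|<\varrho\}$. Their Harnack inequality, translated in time, and their H\"older estimate state that
\[
\sup_{\mathcal C_\varrho}F\leq C\inf_{\mathcal C_\varrho+(\Delta,0,0)}F,\qquad\|F\|_{C^\alpha(\mathcal C_{\varrho/2})}\leq C\|F\|_{L^2(\mathcal C_\varrho)},
\]
for some $\varrho,\Delta,\alpha\in(0,1)$ and $C$ depending only on $d$ and $M$. Together they give
\begin{equation}\label{eq:GIMV}
\|F\|_{C^\alpha(\mathcal C_{\varrho/2})}\leq C\|F\|_{L^1(\mathcal C)} .
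\end{equation}

\begin{lemma}\label{lem:local}
There is $\alpha\in(0,1)$ with the following property. Let $t_0\geq1/2$ and $\xi_0=(q_0,p_0)$ with $0<|q_0|\leq1/2$, and put $\Lambda=\Lambda(\xi_0)=(1+|p_0|)/|q_0|$. Then
\begin{align}
f(t_0,\xi_0)&\leq C_n|q_0|^{-6d}\la p_0\ra^{-n},\label{eq:rough}\\
|f(t_0,\xi)-f(t_0,\xi_0)|&\leq C\Lambda^{6d+4}|\xi-\xi_0|^\alpha\quad\text{if }|\xi-\xi_0|\leq c\Lambda^{-4}.\label{eq:holder}
\end{align}
\end{lemma}

\begin{proof}
Let $v=|q_0|^h/\Lambda$. Then $\Lambda\geq2$ and $\Lambda^{-2}\leq v\leq1$. For $(t,q,p)\in\mathcal C$ put
\[
Q=q_0+\Lambda^{-2}(tp_0+vq),\qquad P=p_0+vp,\qquad F(t,q,p)=e^{-d\gamma t/\Lambda^2}f(t_0+t/\Lambda^2,Q,P).
\]
Here $t_0+t/\Lambda^2\geq1/4$ and $|Q-q_0|\leq|q_0|/\Lambda\leq|q_0|/2$, so $(Q,P)\in\DD$. By \eqref{eq:FP}, $F$ solves \eqref{eq:kinetic} with
\[
\tilde A=|q_0|^{-2h}A(Q),\qquad\tilde b=\gamma\Lambda^{-1}|q_0|^{-h}P .
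\]
The matrix $\tilde A$ does not depend on $p$, and it is bounded and elliptic uniformly in $\xi_0$. Also $|\tilde b|\leq\gamma|q_0|^{1-h}\leq\gamma$.

The map $(q,p)\mapsto(Q,P)$ has Jacobian $(v/\Lambda)^{2d}\geq\Lambda^{-6d}$. Hence
\[
\|F\|_{L^1(\mathcal C)}\leq C\Lambda^{6d}\sup_{t\geq1/4}\P\{|p_t-p_0|\leq1\}.
\]
Now \eqref{eq:rough} follows from \eqref{eq:GIMV} and Lemma~\ref{lem:moments}. At $t=0$ the inverse of the above map has Lipschitz constant at most $\Lambda^4$, so \eqref{eq:GIMV} also gives \eqref{eq:holder}.
\end{proof}

\subsection{Density bounds up to zero separation}
We now remove the singular factor from \eqref{eq:rough}. For the rest of the paper, fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$.

\begin{proposition}\label{prop:density}
For $t\geq1$ and $0<|q|\leq1/2$, we have $f(t,q,p)\leq C_n\la p\ra^{-n}$.
\end{proposition}

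\begin{proof}
Let $t_0=t-1/2$. We decompose the path according to its last entrance into the growing ball $\{|q|<s^m\}$, where $t_0+s$ is the time and $m$ is as in \eqref{eq:am}.

\emph{Step 1: last entrance.} For $s\in(0,1/2]$, let $\chi_s(q)=\chi(|q|/s^m)$ and $j_s=(\partial_s+p\cdot\nabla_q)\chi_s$. Since $m\geq1$,
\[
|j_s(\xi)|\leq Cs^{-m}\la p\ra\,\one\{s^m/4\leq|q|\leq s^m/2\}.
\]
With $n_0=m(6d+1)$, \eqref{eq:rough} then gives
\begin{equation}\label{eq:source}
|j_s(\xi)|\,f(t_0+s,\xi)\leq C_ns^{-n_0}\la p\ra^{-n}.
\end{equation}
Let $S$ be the largest $s\in[0,1/2]$ with $|q_{t_0+s}|\geq s^m$. Since $q_{t_0}\neq0$, we have $S>0$. Also $\chi_S(q_{t_0+S})=0$, and $\dot q=p$ on $(t_0+S,t]$. So along each path
\[
\chi_{1/2}(q_t)=\int_0^{1/2}j_s(\xi_{t_0+s})\,\one\big\{|q_{t_0+u}|<u^m\text{ for all }u\in[s,\tfrac12]\big\}\,\dd s .
\]
Multiply by $\phi(\xi_t)$, where $\phi\geq0$ is Borel, and take expectations. By (L1) and \eqref{eq:source},
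\begin{equation}\label{eq:last}
\E[\chi_{1/2}(q_t)\phi(\xi_t)]\leq C_n\int_0^{1/2}s^{-n_0}I_s\,\dd s,
\end{equation}
where
\[
I_s=\int_\EE\la p\ra^{-n}\,\E^\gamma_\xi\big[\phi(\xi_{1/2-s});\ |q_u|<(s+u)^m\text{ for all }u\leq\tfrac12-s\big]\,\dd\xi .
\]

\emph{Step 2: time reversal.} Let $G_s$ be the event that $|q_u|<(\frac12-u)^m$ for all $u\leq\frac12-s$. By Lemma~\ref{lem:reverse},
\begin{equation}\label{eq:Is}
I_s=e^{d\gamma(1/2-s)}\int_\EE\phi(\check\xi)\,\E^{-\gamma}_\xi\big[\la p_{1/2-s}\ra^{-n};G_s\big]\,\dd\xi .
\end{equation}
For $|q|\leq1$ we have $\GG_{-\gamma}\la p\ra^{-2n}\leq C_n\la p\ra^{-2n}$. Stopping when $|q|$ reaches $1$, we obtain
\begin{equation}\label{eq:weight}
\E^{-\gamma}_\xi\big[\la p_{1/2-s}\ra^{-2n};G_s\big]\leq C_n\la p\ra^{-2n}.
\end{equation}

\emph{Step 3: the probability of $G_s$.} Let $i_s=\lfloor\log_2(1/s)\rfloor-1$. On $G_s$, for each $1\leq i\leq i_s$, we have $|q_u|<2^{-im}$ throughout $[\frac12-2^{-i},\frac12-2^{-i-1}]$. Apply Proposition~\ref{prop:escape} with $\delta=2^{-i}$ on each of these consecutive intervals. By the Markov property,
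\begin{equation}\label{eq:Gs}
\sup_{\xi\in\EE}\P^{-\gamma}_\xi(G_s)\leq\prod_{i=1}^{i_s}C2^{-i}=C^{i_s}2^{-i_s(i_s+1)/2}\leq C's^{2n_0}.
\end{equation}

By the Cauchy--Schwarz inequality, \eqref{eq:Is}--\eqref{eq:Gs} give $I_s\leq C_ns^{n_0}\int\phi\,\la p\ra^{-n}\dd\xi$. Insert this in \eqref{eq:last}. Since $\phi$ is arbitrary and $f$ is continuous, $\chi_{1/2}(q)f(t,q,p)\leq C_n\la p\ra^{-n}$. This proves the claim for $|q|\leq2^{-m-2}$. For the remaining $q$ it is contained in \eqref{eq:rough}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Psi}]
By \eqref{eq:invariants}, $\Psi=1+|p|^\lambda|q|^{-h\lambda}+|q|^{-(1-h)\lambda'}$. Both $h\lambda$ and $(1-h)\lambda'$ are less than $d$. So Proposition~\ref{prop:density} bounds the expectation of $\Psi(\xbf_t)$ on $\{|q_t|\leq1/2\}$. Lemma~\ref{lem:moments} bounds it on $\{|q_t|>1/2\}$.
\end{proof}

\section{Invariant Density Estimates}\label{sec:invariant}

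In this section $\xbf_0$ is distributed according to an invariant probability measure $\pi$. Its existence is shown at the start of Section~\ref{sec:proof}, without using the present section. By (L2), the density $f(t,\xi)=f(\xi)$ is independent of time, and $f(Uq,Up)=f(q,p)$ for orthogonal $U$. Our aim is the following result.

\begin{proposition}\label{prop:trace}
There are a function $f_0:(0,\infty)\to(0,\infty)$ and $\epsilon>0$ such that $f_0(v)\leq C_n\la v\ra^{-n}$ and, for all $q\neq0$ and $p\neq0$,
\begin{equation}\label{eq:trace}
\big|\chi(|q|)f(q,p)-f_0(|p|)\big|\leq C_n|q|^\epsilon|p|^{-1/2}\la p\ra^{-n}.
\end{equation}
Here $\chi(|q|)f(q,p)$ is understood to be $0$ for $|q|\geq1/2$.
\end{proposition}

Let $\check f(\xi)=f(\check\xi)$. Equation \eqref{eq:FP} becomes
\begin{equation}\label{eq:harmonic}
\GG_{-\gamma}\check f=-d\gamma\check f\leq0\quad\text{in }\DD .
\end{equation}
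By It\^o's formula and Fatou's lemma, it follows that for $\xi\in\DD$ and $t>0$,
\begin{equation}\label{eq:super}
\check f(\xi)\geq\E^{-\gamma}_\xi\big[\check f(\xi_t);\ |q_s|<1\text{ for all }s\leq t\big].
\end{equation}

\begin{lemma}\label{lem:positive}
The density $f$ is strictly positive on $\DD$.
\end{lemma}

\begin{lemma}\label{lem:cauchy}
There are $L\geq5$ and $\eta_0\in(0,1/2)$ with the following property. If $\eta\leq\eta_0$, $\eta\leq|p|\leq1/\eta$ and $0<|q|,|q'|\leq\eta^L$, then
\[
|f(q,p)-f(q',p)|\leq C\eta\qquad\text{and}\qquad f(q,p)\geq c(\eta)>0 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:trace}]
By Lemma~\ref{lem:cauchy}, $\lim_{q\to0}f(q,p)$ exists and is positive for each $p\neq0$. By orthogonal invariance it depends only on $|p|$, and we call it $f_0(|p|)$. Proposition~\ref{prop:density} gives $f_0(v)\leq C_n\la v\ra^{-n}$. It also shows that the left side of \eqref{eq:trace}, which we denote by $D$, is at most $C_n\la p\ra^{-n}$.

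Put $\eta=|q|^{1/L}$. If $\eta\leq\eta_0$ and $\eta\leq|p|\leq1/\eta$, then $\chi(|q|)=1$ and $D\leq C\eta$ by Lemma~\ref{lem:cauchy}. Otherwise $\eta(|p|+|p|^{-1})\geq\eta_0$. So in all cases $D\leq C|q|^{1/L}(|p|+|p|^{-1})$. The geometric mean of the two bounds gives \eqref{eq:trace} with $\epsilon=1/(2L)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:positive}]
By Proposition~\ref{prop:minor}, $\pi\{z<1\}>0$. So $\check f(\xi')>0$ for some $\xi'\in\DD$. Given $\xi\in\DD$, choose a smooth curve $\tilde q:[0,1]\to\{0<|q|<1\}$ such that $(\tilde q,\tilde q')$ joins $\xi$ to $\xi'$. This is possible because $d\geq2$. Since $\sigma$ is invertible along the curve, $(\tilde q,\tilde q')$ solves \eqref{eq:free} with $\beta=-\gamma$ and with a smooth control in place of $B$. By the support theorem \cite{SVs}, the free process stays in any given tube around this path with positive probability. Now \eqref{eq:super} with $t=1$ gives $\check f(\xi)>0$.
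\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cauchy}]
It is equivalent to prove the lemma for $\check f$. Let $L=(30d+21)/(h\alpha)$, with $\alpha$ from Lemma~\ref{lem:local}. We assume throughout that $\eta$ is small.

\emph{Step 1: preliminary bounds.} The function $g=\chi(|q|)\check f$ is smooth on $\EE$. By \eqref{eq:harmonic},
\[
\GG_{-\gamma}g=-d\gamma g+\chi'(|q|)(p\cdot\hat q)\check f .
\]
Both $g$ and $\GG_{-\gamma}g$ are bounded, by Proposition~\ref{prop:density}. The free process never leaves $\EE$, so It\^o's formula gives
\begin{equation}\label{eq:dynkin}
\big|g(\xi)-\E^{-\gamma}_\xi g(\xi_t)\big|\leq Ct,\qquad\xi\in\EE .
\end{equation}
By \eqref{eq:holder} and the boundedness of $g$, for all $\xi,\xi'\in\EE$ such that $\xi=(q,p)$ has $|q|\leq1/2$,
\begin{equation}\label{eq:gholder}
|g(\xi)-g(\xi')|\leq C\Lambda(\xi)^{6d+4}|\xi-\xi'|^\alpha .
\end{equation}
We also have, for $u,u'\in\RR^d$,
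\begin{equation}\label{eq:sigmabounds}
|\sigma(u)-\sigma(u')|\leq C|u-u'|^h,\qquad|\sigma(u)-\sigma(u')|\leq C|u|^{h-1}|u-u'|\quad(u\neq0).
\end{equation}
Indeed, if $|u-u'|\leq|u|/2$, the second bound follows from the mean value theorem and implies the first. Otherwise $|u|,|u'|\leq3|u-u'|$, so the first bound holds and implies the second.

\emph{Step 2: ballistic motion.} Let $\xi_s$ and $\xi_s'$ be free processes with friction $-\gamma$, started at $(q,p)$ and $(q',p)$ and driven by the same Brownian motion. In the rest of this proof, $\P$ and $\E$ refer to this pair. Put
\[
t=\eta^3,\qquad S=\inf\{s:|p_s-p|\geq\eta/2\}.
\]
For $s\leq t\wedge S$,
\begin{equation}\label{eq:ballistic}
|p_s|\leq2/\eta,\qquad|q_s|\leq\eta^L+2\eta^2\leq1/4,\qquad|q_s-q|\geq s\eta/2 .
\end{equation}
Up to time $t\wedge S$, the drift changes $p_s$ by at most $2\gamma\eta^2\leq\eta/4$. So Doob's inequality gives
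\begin{equation}\label{eq:S}
\P\{S\leq t\}\leq Ct/\eta^2=C\eta .
\end{equation}
On $\{S>t\}$, the point $\xi_t$ lies in the compact set
\[
\mathcal K_\eta=\{\eta^4/4\leq|q|\leq1/4,\ |p|\leq2/\eta\}\subset\DD .
\]
By \eqref{eq:super} and Lemma~\ref{lem:positive}, $\check f(q,p)\geq\frac12\min_{\mathcal K_\eta}\check f>0$. This is the second assertion.

\emph{Step 3: comparison.} Let $X_s=\sup_{u\leq s\wedge S}|p_u-p_u'|$. For $s\leq t\wedge S$ we have $|(q_s-q)-(q_s'-q')|\leq sX_s$. Pass from $q_s$ to $q_s'$ through the points $q_s-q$ and $q_s'-q'$. Use the first bound in \eqref{eq:sigmabounds} for the two outer steps, and the second bound with \eqref{eq:ballistic} for the middle one. This gives
\[
|\sigma(q_s)-\sigma(q_s')|\leq C\eta^{Lh}+C(s\eta)^{h-1}sX_s\leq C\eta^{Lh}+C\eta^{-1}X_s .
\]
By Doob's inequality, for $s\leq t$,
\[
\E X_s^2\leq C\eta^{2Lh}+C\eta^{-2}\int_0^s\E X_u^2\,\dd u .
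\]
Since $\eta^{-2}t\leq1$, Gronwall's lemma yields $\E X_t^2\leq C\eta^{2Lh}$.

On $\{S>t\}$ we have $|\xi_t-\xi_t'|\leq2X_t$ and $\Lambda(\xi_t)\leq12\eta^{-5}$. Combining \eqref{eq:dynkin}, \eqref{eq:gholder} and \eqref{eq:S}, we find
\[
|g(q,p)-g(q',p)|\leq C\eta^3+C\eta+C\eta^{-5(6d+4)}\eta^{Lh\alpha}\leq C\eta ,
\]
by the choice of $L$. Since $g=\check f$ at both points, the first assertion follows.
\end{proof}

Pairs at distance of order one, including those on the boundary $\{z=1\}$, will be handled by the following standard elliptic estimate. Its proof is in Appendix~\ref{sec:aux}.

\begin{lemma}\label{lem:elliptic}
Let $V\subset\RR^d$ be the ball with center $w_0$ and radius $\varrho\leq1$. Let $\mu$ be a finite nonnegative measure on $V$ such that
\[
K:\nabla^2\mu=\dv(\bar b\mu)-j
\]
in the sense of distributions, where $\bar b$ and $j$ are Borel, $|\bar b|\leq1/\varrho$, and $j$ is bounded. Then $\mu$ has a continuous density near $w_0$, whose value at $w_0$ is at most $C(\varrho^{-d}\mu(V)+\sup_V|j|)$.
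\end{lemma}

\section{The Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of parts \textup{(a)} and \textup{(b)}]
Apply Proposition~\ref{prop:Psi} with $\lambda=\lambda'=1$. By Markov's inequality there is $R\geq2$ with $\PP_1(\xbf,\OO_R)\geq\frac12$ for all $\xbf$. By Proposition~\ref{prop:minor},
\[
\PP_{1+t_*}(\xbf,\cdot)\geq\tfrac12c_R\,\nu\qquad\text{for all }\xbf\in\OO .
\]
Hence $\PP_{1+t_*}$ is a strict contraction on probability measures in total variation, and it has a unique fixed point $\pi$. For each $s$, the measure $\pi\PP_s$ is also a fixed point, so it equals $\pi$. This proves (a), together with the bound
\[
\sup_{\xbf\in\OO}\|\PP_t(\xbf,\cdot)-\pi\|_{TV}\leq Ce^{-ct},
\]
where $\|\cdot\|_{TV}$ is the total mass of the variation.

Given $\Psi$ as in \eqref{eq:Psi}, choose $s>1$ such that $s\lambda$ and $s\lambda'$ still satisfy the constraints there. By Proposition~\ref{prop:Psi}, $\PP_t(\Psi^s)\leq C$ for $t\geq1$. By invariance, $\pi(\Psi^s)\leq C$ as well. For $|g|\leq\Psi$, H\"older's inequality gives
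\[
|\PP_tg(\xbf)-\pi(g)|\leq\big(\PP_t(\Psi^s)(\xbf)+\pi(\Psi^s)\big)^{1/s}\,\|\PP_t(\xbf,\cdot)-\pi\|_{TV}^{1-1/s}.
\]
This proves (b).
\end{proof}

\begin{proof}[Proof of parts \textup{(c)} and \textup{(d)}]
Let $f$, $f_0$ and $\epsilon$ be as in Section~\ref{sec:invariant}.

\emph{Step 1: the density of $\pi$.} We claim that, on $\{\ell<1\}$, the law of $(w,\ell)$ under $\pi$ has density
\begin{equation}\label{eq:pidensity}
\omega\,\ell^{d-1+hd}f(\ell e_1,\ell^hw).
\end{equation}
Both measures are invariant under orthogonal transformations of $y$. For $\pi$ this follows from uniqueness and the symmetry of \eqref{eq:xyz}, and for \eqref{eq:pidensity} it follows from the invariance of $f$. So it suffices to compare integrals of functions of $(x,r,\ell)$. By \eqref{eq:invariants}, these are orthogonally invariant functions of $\xi$. The claim follows on using polar coordinates in $q$ and substituting $p=\ell^hw$.

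In particular, $\ell$ has density $\omega\ell^{d-1}\int f(\ell e_1,p)\,\dd p$ on $(0,1)$. Integrating \eqref{eq:trace} in $p$ proves (d), with $c_*=\omega\int f_0(|p|)\,\dd p\in(0,\infty)$.

\emph{Step 2: close pairs.} By \eqref{eq:pidensity}, the $w$-marginal of $\chi(\ell)\pi$ has density
\[
\rho_{\mathrm I}(w)=\omega\int_0^\infty\chi(\ell)f(\ell e_1,\ell^hw)\,\ell^{d-1+hd}\,\dd\ell .
\]
It is continuous by Proposition~\ref{prop:density} and dominated convergence, and it is positive by Lemma~\ref{lem:positive}. For $r=|w|>0$, substitute $\ell=\ell_v=(v/r)^{1/h}$. We get
\[
r^{d+d/h}\rho_{\mathrm I}(w)=\frac\omega h\int_0^\infty\chi(\ell_v)\,f\Big(\ell_ve_1,\frac{vw}r\Big)\,v^{d+d/h-1}\,\dd v .
\]
Define
\begin{equation}\label{eq:rhostar}
\rho_*=\frac\omega h\int_0^\infty f_0(v)\,v^{d+d/h-1}\,\dd v=\frac1h\int_{\RR^d}|p|^{d/h}f_0(|p|)\,\dd p .
\end{equation}
By Proposition~\ref{prop:trace}, $0<\rho_*<\infty$. Taking $n$ large in \eqref{eq:trace},
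\begin{equation}\label{eq:inner}
\big|r^{d+d/h}\rho_{\mathrm I}(w)-\rho_*\big|\leq C_nr^{-\epsilon/h}\int_0^\infty v^{\epsilon/h+d+d/h-3/2}\la v\ra^{-n}\,\dd v\leq Cr^{-\epsilon/h}.
\end{equation}

\emph{Step 3: distant pairs.} Let $\psi(z)=1-\chi(z^{1/(1-h)})$, and let $\mu$ be the $w$-marginal of $\psi\pi$. On the support of $\psi$ we have $\ell\geq1/4$, so $r\leq4|p|$ and $|b|\leq C\la w\ra^2$ there. By Lemma~\ref{lem:moments}, $\mu$ has finite moments of all orders.

Let $\phi\in C_c^\infty(\RR^d)$. The function $\psi(z)\phi(w)$ has compact support in $\OO$, and its $z$-derivative vanishes at $z=1$. By It\^o's formula and stationarity,
\[
\int_\OO\Big(\psi\,K:\nabla^2\phi+\psi\,b\cdot\nabla\phi+(1-h)x\,\psi'\phi\Big)\,\dd\pi=0 .
\]
This says that $K:\nabla^2\mu=\dv(\bar b\mu)-j$. Here $\bar b(w)$ is the conditional mean of $b$ given $w$ under $\psi\pi$, so that $|\bar b|\leq C\la w\ra^2$. By \eqref{eq:pidensity}, the source term is
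\[
j(w)=(1-h)\,x\,\omega\int_{1/4}^{1/2}\psi'(\ell^{1-h})f(\ell e_1,\ell^hw)\,\ell^{d-1+hd}\,\dd\ell .
\]
By Proposition~\ref{prop:density}, $|j(w)|\leq C_n\la w\ra^{-n}$. Apply Lemma~\ref{lem:elliptic} at each $w_0$ with $\varrho=c\la w_0\ra^{-2}$. Since $\mu$ has all moments, we find that it has a continuous density $\rho_{\mathrm O}$ with
\begin{equation}\label{eq:outer}
0\leq\rho_{\mathrm O}(w)\leq C_n\la w\ra^{-n}.
\end{equation}

\emph{Step 4: conclusion.} The density $\rho=\rho_{\mathrm I}+\rho_{\mathrm O}$ is continuous and positive, and \eqref{eq:tail} follows from \eqref{eq:inner} and \eqref{eq:outer}. Finally, integrate \eqref{eq:tail} in $y$, using $r\geq|x|$ in the error term, and substitute $y=|x|y'$. This gives \eqref{eq:xtail} with
\[
\tilde\rho_*=\rho_*\int_{\RR^{d-1}}(1+|y'|^2)^{-(d+d/h)/2}\,\dd y' .\qedhere
\]
\end{proof}

\appendix

\section{Proof of auxiliary results}\label{sec:aux}

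\begin{proof}[Proof of Lemma~\ref{lem:reverse}]
By monotone convergence, we may assume that, for some $\varepsilon>0$, $F$ vanishes on paths with $\min_s|q_s|\leq\varepsilon$. Neither side changes if we modify $\sigma$ on $\{|q|<\varepsilon\}$. So we may assume that $\sigma$ is smooth on $\RR^d$, with bounded derivatives of all positive orders, and work on $\RR^{2d}$.

Since $\sigma$ depends only on $q$ and the noise acts only on $p$, the It\^o and Stratonovich forms of \eqref{eq:free} agree. We use three standard facts about stochastic flows \cite[Chapter 4]{Ku}. First, the solution maps $\varphi_s$ are diffeomorphisms. Second, their Jacobians are given by Liouville's formula. Here the noise fields are divergence free and the drift has divergence $-d\beta$, so $\det D\varphi_t=e^{-d\beta t}$. Third, $s\mapsto\varphi_{t-s}\circ\varphi_t^{-1}(\xi')$ solves the Stratonovich equation with all vector fields reversed, driven by the Brownian motion $\tilde B_s=B_t-B_{t-s}$.

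After the change $p\mapsto-p$, the reversed equation reads
\[
\dd q_s=p_s\,\dd s,\qquad\dd p_s=\beta p_s\,\dd s+\sigma(q_s)\,\dd\tilde B_s .
\]
This is the free equation with friction $-\beta$, started at $\check\xi'$. The identity follows by substituting $\xi'=\varphi_t(\xi)$ in $\E\int F((\varphi_s(\xi))_{s\leq t})\,\dd\xi$. Taking $F=\phi(\xi_t)$ gives \eqref{eq:liouville}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:elliptic}]
By translation and scaling, assume that $w_0=0$ and $\varrho=1$. For $\phi\in C_c^\infty(V)$,
\[
K:\nabla^2(\phi\mu)=\dv\big((\phi\bar b+2K\nabla\phi)\mu\big)-(\bar b\cdot\nabla\phi+K:\nabla^2\phi)\mu-\phi j .
\]
Since $\phi\mu$ has compact support, it is the convolution of the right side with the fundamental solution $\Phi$ of $K:\nabla^2$. Both $\Phi$ and $\nabla\Phi$ lie in $L^s_{\mathrm{loc}}$ for $s=2d/(2d-1)$, because $s<d/(d-1)$.

Choose concentric balls $V=V_0\supset V_1\supset\dots\supset V_{2d}$ with strictly decreasing radii, and let $1/s_i=1-i/(2d)$. Take $\phi$ supported in $V_i$ and equal to $1$ on $V_{i+1}$. Young's inequality gives
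\[
\|\mu\|_{L^{s_{i+1}}(V_{i+1})}\leq C\big(\|\mu\|_{L^{s_i}(V_i)}+\sup_V|j|\big),\qquad0\leq i<2d,
\]
where for $i=0$ the norm on the right means total mass. Since $s_{2d}=\infty$, the stated bound follows. In the last step the convolutions are between functions in the conjugate spaces $L^s$ and $L^{2d}$, so the density is continuous on $V_{2d}$.
\end{proof}

\end{document}
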